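# A Jacobian proof of Oguiso's answer to Gizatullin's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oguiso found an automorphism of a smooth quartic surface that is not induced by any Cremona transformation of $\mathbf P^3$. His proof rests on a theorem of Takahashi from the log Sarkisov program. We replace that theorem by a short computation with polynomials: one application of Cramer's rule, two comparisons of degrees, and Bézout's theorem.

## 1. Introduction

We work over $\mathbf C$. Gizatullin asked whether every automorphism of a smooth quartic surface is the restriction of a Cremona transformation. Oguiso showed that the answer is no.

**Theorem A** (Oguiso [O1, Theorem 1.2]).

1. *There is a smooth quartic $S\subset\mathbf P^3$ with $\operatorname{Pic}S=\mathbf Zh_1\oplus\mathbf Zh_2$ and*
$$(h_i\cdot h_j)=\begin{pmatrix}4&20\\20&4\end{pmatrix}.$$
2. *Every such $S$ has an automorphism $g$ of infinite order with $g^*h\ne h$, where $h$ is the hyperplane class.*
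3. *For any such $S$ and $g$, there is no $\varphi\in\operatorname{Bir}(\mathbf P^3)$ with $\varphi_*S=S$ and $\varphi|_S=g$.*

Parts (1) and (2) are routine K3 theory. The difficulty lies in (3).

### Previous proofs

Oguiso deduces (3) from Takahashi's criterion [T, Theorem 2.3 and Remark 2.4]. It says that a smooth quartic preserved by a nonlinear Cremona transformation contains a curve of degree less than $16$ that is not cut out by another surface.

The most direct earlier proof of this criterion that I know is Takahashi's argument as written out in the appendix of [O2]. It takes a Hironaka resolution of the map, introduces the klt pairs $(\mathbf P^3,(1-\epsilon)S)$ and a threshold for their discrepancies, and quotes the log Noether–Fano inequality [T, Theorem 1.4].

Paiva and Quedo [PQ] applied the criterion to all quartics of Picard rank $2$ and discriminant greater than $233$. Araujo, Paiva and Zikas [APZ] proved that no nontrivial Cremona transformation preserves a smooth quartic of Picard rank $2$ whose discriminant exceeds $57$ or equals $52$. This covers (3), where the discriminant is $384$. Their proof uses the volume preserving Sarkisov program [CK] and an analysis of Sarkisov links. The recent preprint [G] also describes Takahashi's theorem as a central tool for the negative results.

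### What is new

The contribution of this note is a direct proof of the following statement of Noether–Fano type. Takahashi's criterion follows from it at once.

**Theorem B.** *Let $\varphi=(F_0:\dots:F_3)$ be a Cremona transformation of $\mathbf P^3$, given by forms of degree $d>1$ without common factor. Suppose that $S$ is a smooth quartic and that $\varphi_*S$ is a quartic surface. Then there is an irreducible curve $C\subset S$ such that $\operatorname{mult}_CF_i>d/4$ for all $i$.*

The novelty is in the proof, not the statement. The proof uses no blow-up or resolution, no theory of singularities of pairs, no quoted Noether–Fano inequality, and no Sarkisov program. Sections 2–4 prove Theorem A(3) from textbook facts alone.

Some ingredients have known counterparts. Lemma 1 is a polynomial version of the standard comparison of multiplicities with discrepancies, proved here by differentiation. Identity (3.2) says that $\varphi$ is volume preserving, a known fact [ACM] that we obtain by comparing degrees. Excluding a curve of high multiplicity by Bézout's theorem is classical. The lattice computation in Section 4 and the proof of (1) and (2) in Section 5 follow [O1, O2].

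**Notation.** For an irreducible form $P$, let $\operatorname{ord}_P$ denote the exponent of $P$ in a polynomial. Irreducible forms are taken up to scalars. For a nonzero form $H$ and an irreducible subvariety $Z\subset\mathbf P^3$, let $\operatorname{mult}_ZH$ be the multiplicity of $H$ at a general point of $Z$. Equivalently, it is the least order of a partial derivative of $H$ that does not vanish identically on $Z$.

## 2. A consequence of Cramer's rule

Let $\psi=(G_0:\dots:G_3)$ be a Cremona transformation, given by forms of degree $e$ without common factor. The map $G\colon\mathbf C^4\to\mathbf C^4$ is dominant, so
$$J=\det(\partial G_i/\partial x_j)$$
is a nonzero form of degree $4e-4$. For an irreducible form $P$, put
$$a_P=\operatorname{ord}_PJ,\qquad Z_P=\overline{\psi(\{P=0\})}\subset\mathbf P^3 .$$
Thus $P$ divides $H(G)$ if and only if the form $H$ vanishes on $Z_P$.

**Lemma 1.** *For every nonzero form $H$,*
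$$\operatorname{ord}_PH(G)\ \le\ (a_P+\dim Z_P-1)\,\operatorname{mult}_{Z_P}H .$$

*Proof.* Write $v(H)=\operatorname{ord}_PH(G)$ and $r=2-\dim Z_P$. The map $G$ sends the threefold $\{P=0\}\subset\mathbf C^4$ into the cone over $Z_P$, which has dimension $3-r$. Work near a general point of this threefold. By the constant rank theorem, there are holomorphic coordinates $t=P,\,y_1,y_2,y_3$ on $\mathbf C^4$ such that $G|_{t=0}$ does not depend on $y_1,\dots,y_r$.

Let $D=(t\partial_t,\partial_{y_1},\partial_{y_2},\partial_{y_3})$, and let $M$ be the $4\times4$ matrix with rows $DG_i$. The chain rule gives $D(H(G))=(\nabla H)(G)\cdot M$, and therefore
$$\det M\cdot(\nabla H)(G)=D(H(G))\cdot\operatorname{adj}M .$$
We compare powers of $t$ on the two sides.

- $\det M$ is $tJ$ times a unit, so it has order exactly $a_P+1$.
- $D(H(G))$ is divisible by $t^{v(H)}$, since no component of $D$ lowers the order in $t$.
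- The first $r+1$ columns of $M$ are divisible by $t$, so every entry of $\operatorname{adj}M$ is divisible by $t^r$.

Hence $a_P+1+v(\partial_iH)\ge v(H)+r$ for each nonzero partial derivative $\partial_iH$. That is,
$$v(H)\le v(\partial_iH)+(a_P+\dim Z_P-1).$$
After $\operatorname{mult}_{Z_P}H$ suitable differentiations we reach a form that does not vanish identically on $Z_P$, and so has $v=0$. Adding the inequalities for these steps proves the lemma. ∎

## 3. Proof of Theorem B

Use the notation of Section 2 with $\psi=\varphi^{-1}$. Write $S=\{Q=0\}$ and $\varphi_*S=\{Q'=0\}$, with $Q$ and $Q'$ irreducible of degree $4$. Both $\varphi$ and $\psi$ are defined at the general point of every surface, and they are inverse to each other. So $Z_P=S$ if and only if $P=Q'$.

**First comparison of degrees.** Since $S$ is smooth, $Q$ has multiplicity $1$ along every subvariety of $S$. Lemma 1 with $H=Q$ gives
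$$
\operatorname{ord}_PQ(G)\le
\begin{cases}
0&\text{if }Z_P\not\subset S,\\
a_P-1&\text{if }Z_P\text{ is a point of }S,\\
a_P&\text{if }Z_P\text{ is a curve in }S,\\
a_P+1&\text{if }Z_P=S,\text{ that is, }P=Q'.
\end{cases}\tag{3.1}
$$
Hence $Q(G)$ divides $Q'J$. Both have degree $4e$, so
$$Q(G)=c\,Q'J\qquad\text{for some }c\in\mathbf C^*.\tag{3.2}$$

**Second comparison of degrees.** Since $\varphi\circ\psi$ is the identity, there is a nonzero form $R$ of degree $de-1$ with
$$F_i(G)=R\,x_i\qquad(i=0,\dots,3).$$
Let $P$ be an irreducible factor of $R$. All the $F_i$ vanish on $Z_P$ and they have no common factor, so $\dim Z_P\le1$. Lemma 1 with $H=F_i$ then gives
$$0<\operatorname{ord}_PR\le a_P\operatorname{mult}_{Z_P}F_i\qquad\text{for all }i.\tag{3.3}$$
In particular $a_P>0$, and (3.2) yields $\operatorname{ord}_PQ(G)\ge a_P>0$. This excludes the first two cases of (3.1). Thus $Z_P$ is a curve in $S$.

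Suppose the theorem fails. Then for each such $P$, some $F_i$ has multiplicity at most $d/4$ along $Z_P$. So (3.3) gives $\operatorname{ord}_PR\le\frac d4\operatorname{ord}_PJ$. Multiply by $\deg P$ and sum over the irreducible factors of $R$:
$$de-1=\deg R\le\frac d4\deg J=de-d.$$
This contradicts $d>1$. ∎

**Corollary 2** (Takahashi's criterion). *Let $S$ be a smooth quartic on which every irreducible curve of degree less than $16$ is the divisor cut out by a surface. Then every $\varphi\in\operatorname{Bir}(\mathbf P^3)$ with $\varphi_*S=S$ is linear.*

*Proof.* Suppose that $\varphi$ has degree $d>1$, and let $C$ be the curve given by Theorem B. It lies on a surface $T$ with $4\deg T\le\deg C$: take $T=S$ if $\deg C\ge16$, and use the hypothesis otherwise. Passing to a component, we may assume that $T$ is reduced and irreducible. Some $F_i$ does not vanish identically on $T$, and Bézout's theorem gives
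$$\deg C\cdot\operatorname{mult}_CF_i\le d\deg T\le\frac d4\deg C .$$
This contradicts the choice of $C$. ∎

## 4. Proof of Theorem A(3)

All intersection numbers in $\operatorname{Pic}S$ are divisible by $4$. So the class $h$, which has square $4$, is primitive. Also, every irreducible curve $C\subset S$ has $C^2\ge0$, because $C^2\ge-2$ by adjunction.

Let $n\in\mathbf Z$ be the determinant of the pair $(h,C)$ in the basis $h_1,h_2$. Taking Gram determinants gives
$$(\deg C)^2\ \ge\ (h\cdot C)^2-4C^2=384\,n^2 .$$
If $\deg C<16$, then $n=0$, so $C\sim kh$ for an integer $k>0$. Since $H^1(\mathbf P^3,\mathcal O(k-4))=0$, the divisor $C$ is cut out by a surface of degree $k$.

By Corollary 2, every Cremona transformation $\varphi$ with $\varphi_*S=S$ is linear. Its restriction to $S$ therefore fixes $h$, and so is different from $g$. ∎

## 5. Proof of Theorem A(1) and (2)

Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice. We use three classical theorems.

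- **Surjectivity of the period map** [H, Chapter 7]. If $\omega\in\Lambda\otimes\mathbf C$ satisfies $\omega^2=0$ and $\omega\cdot\bar\omega>0$, then there is a K3 surface $S$ with an isometry $H^2(S,\mathbf Z)\cong\Lambda$ under which $H^{2,0}(S)=\mathbf C\omega$. In particular $\operatorname{Pic}S=\Lambda\cap\omega^\perp$.
- **Saint-Donat's criterion** [SD], as stated in [M, Theorem 5]. An ample class $A$ with $A^2\ge4$ on a K3 surface is very ample unless there is an irreducible curve $E$ with either $E^2=0$ and $A\cdot E\in\{1,2\}$, or $E^2=2$ and $A\sim2E$.
- **The Torelli theorem** [H, Chapter 7, Theorem 5.3]. A Hodge isometry of $H^2(S,\mathbf Z)$ that sends an ample class to an ample class is induced by an automorphism of $S$.

*Proof of (1).* Let $u_1,w_1$ and $u_2,w_2$ be the standard bases of two copies of $U$, so that $u_i^2=w_i^2=0$ and $u_i\cdot w_i=1$. The vectors
$$h_1=u_1+2w_1,\qquad h_2=u_2+2w_2+20w_1$$
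span a primitive sublattice $L\subset\Lambda$ with the required Gram matrix.

The space $L^\perp\otimes\mathbf R$ has signature $(2,18)$, so its positive definite planes form a nonempty open subset of the Grassmannian. For each $x\in\Lambda\setminus L$, the planes orthogonal to $x$ form a nowhere dense closed subset. Choose a positive plane outside these countably many subsets, with orthonormal basis $\alpha,\beta$. The period $\omega=\alpha+i\beta$ gives a K3 surface $S$ with $\operatorname{Pic}S=L$. It is projective because $h_1^2>0$.

As in Section 4, $S$ has no curve of negative square. By the Hodge index theorem and the Nakai–Moishezon criterion, its ample cone is one component of $\{x^2>0\}$. After changing both signs if necessary, $h_1$ and $h_2$ are therefore ample. Divisibility by $4$ excludes the exceptions in Saint-Donat's criterion, so $h_1$ is very ample. Since $h^0(S,h_1)=2+h_1^2/2=4$, it embeds $S$ as a quartic in $\mathbf P^3$. ∎

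*Proof of (2).* Let $S$ be any quartic as in (1), and put $L=\operatorname{Pic}S$. As above, we may take $h_1$ and $h_2$ ample. Following [O1], where the idea is credited to the referee, consider the isometry of $L$ given by
$$\sigma(h_1)=10h_1-h_2,\qquad\sigma(h_2)=h_1 .$$
It preserves the ample cone, since it sends $h_2$ to $h_1$. Its eigenvalues are $5\pm2\sqrt6$, so no positive power of $\sigma$ fixes a nonzero class.

Let $N$ be the index of $L\oplus L^\perp$ in $H^2(S,\mathbf Z)$. Choose $m>0$ such that $\sigma^m$ acts trivially on the finite group $L/NL$. Let $\tau=\sigma^m\oplus\mathrm{id}_{L^\perp}$, an isometry of $H^2(S,\mathbf Q)$. For $x\in H^2(S,\mathbf Z)$, write $Nx=\ell+\ell'$ with $\ell\in L$ and $\ell'\in L^\perp$. Then
$$\tau^{\pm1}x=x+\frac{\sigma^{\pm m}\ell-\ell}{N}\in H^2(S,\mathbf Z).$$
So $\tau$ is an isometry of $H^2(S,\mathbf Z)$. It fixes $H^{2,0}(S)$ and preserves the ample cone. By the Torelli theorem, $\tau=g^*$ for some $g\in\operatorname{Aut}S$. No positive power of $g^*$ fixes $h$, so $g$ has infinite order and $g^*h\ne h$. ∎

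## References

[ACM] C. Araujo, A. Corti, A. Massarenti, *Birational geometry of Calabi–Yau pairs and 3-dimensional Cremona transformations*, arXiv:2306.00207.

[APZ] C. Araujo, D. Paiva, S. Zikas, *On Gizatullin's problem for quartic surfaces of Picard rank 2*, arXiv:2410.08415.

[CK] A. Corti, A.-S. Kaloghiros, *The Sarkisov program for Mori fibred Calabi–Yau pairs*, Algebr. Geom. 3 (2016), 370–384.

[G] *Gizatullin's problem for K3 surfaces in Fano threefolds*, preprint (2026), arXiv:2612.06104.

[H] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.

[M] S. Mori, *On degrees and genera of curves on smooth quartic surfaces in $\mathbf P^3$*, Nagoya Math. J. 96 (1984), 127–132.

[O1] K. Oguiso, *Quartic K3 surfaces and Cremona transformations*, arXiv:1110.4726.

[O2] K. Oguiso, *Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations*, Taiwanese J. Math. 21 (2017), 671–688; arXiv:1602.04588.

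[PQ] D. Paiva, A. Quedo, *Automorphisms of quartic surfaces and Cremona transformations*, arXiv:2302.09014.

[SD] B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. 96 (1974), 602–639.

[T] N. Takahashi, *An application of Noether–Fano inequalities*, Math. Z. 228 (1998), 1–9.
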